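# Optimal Inapproximability of Correlated Equilibria in Generalized Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bernasconi, Castiglioni, Celli and Farina proved that computing a correlated equilibrium under coupled constraints is PPAD-hard when the incentive error $\varepsilon$ and the constraint violation $\nu$ are inverse polynomial. They asked whether constant errors are hard. We prove hardness for **every** $\varepsilon<1$, with utilities in $[0,1]$. In bounded-degree games with six actions and two constraints per player, the problem is PPAD-complete for $\nu\le 10^{-5}(1-\varepsilon)$ and solvable in polynomial time for $\nu>1-\varepsilon$. With two players, every $\varepsilon<1$ is hard at inverse-polynomial $\nu$, and three constraints per player suffice at exponentially small $\nu$. Finally, games with one constraint in total are easy, while constant-sum games with two are PPAD-complete.

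## 1. The problem and the results

### Model

We use the model of [1, 2]. Player $i$ has a finite action set $A_i$, a utility $u_i:A\to[0,1]$ on $A=\prod_iA_i$, and at most $m$ costs $C_i^j:A\to[-1,1]$. Functions extend to distributions by expectation.

A *deviation* is a map $\phi:A_i\to\Delta(A_i)$. Applying it to player $i$'s recommendation turns $z\in\Delta(A)$ into a distribution $\phi\circ_i z$. The deviation is *safe at $z$* if $C_i^j(\phi\circ_i z)\le0$ for all $j$. A *constant* deviation plays a fixed lottery, independently of the other players.

A distribution $z$ is an **$(\varepsilon,\nu)$-CE** if, for every player $i$,
$$C_i^j(z)\le\nu\ \text{ for all }j,\qquad u_i(\phi\circ_i z)\le u_i(z)+\varepsilon\ \text{ for all }\phi\text{ safe at }z.$$
It is an **$(\varepsilon,\nu)$-CCE** if the second condition is required only for constant deviations. As in [1], instances satisfy a promise:

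> **(P)** At every $z\in\Delta(A)$, every player has a safe constant deviation.

Our lower bounds are for CCE and our upper bounds are for CE. Both therefore hold for the constrained $\Phi$-equilibria of [1] whenever $\Phi$ contains the constant deviations.

Games with many players are *graphical*: each player's utility and costs are given by tables over the actions in her neighbourhood. The output is a rational mixture of product distributions. Duplicating actions does not affect our reductions, so players may have different numbers of actions.

### Previous results

Bernasconi, Castiglioni, Marchesi, Trovò and Gatti [2] introduced the problem under a strict-feasibility (Slater) assumption. For a fixed number of players, they discretize Lagrange multipliers. This gives time polynomial in $1/\varepsilon$ for a fixed number of constraints, and a quasi-polynomial scheme in general.

To my knowledge, the best lower bounds are those of Bernasconi, Castiglioni, Celli and Farina [1]:

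- PPAD-hardness with $n$ players, constantly many actions and constraints per player, and $\varepsilon,\nu=\Theta(1/n)$.
- PPAD-hardness with two players, $k$ actions, $\Theta(k)$ constraints, and $\varepsilon,\nu=1/\mathrm{poly}(k)$.
- A quasi-polynomial lower bound with constantly many players, a small constant $\varepsilon$, and $\nu=1/\mathrm{poly}(k)$, assuming the Exponential Time Hypothesis for PPAD.

Section 3.2 of [1] leaves open whether constant approximation is hard with constantly many actions and constraints per player. That section also mentions PPAD-hardness at constant $\varepsilon$ for constantly many players. However, that reduction starts from constant-error Nash equilibria of bimatrix games, which are computable in quasi-polynomial time [3], so it supports only the third bound above.

Anagnostides et al. [4] recently proved hardness, at small constant precision for many players and exponentially small precision for two, for *constant-expectation* correlated equilibria. That is a different solution concept, defined for unconstrained games.

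### New results

Throughout, $\varepsilon\in(0,1)$ and $\nu\in(0,1]$. At $\varepsilon=1$ the incentive condition would be vacuous.

**Theorem 1 (many players).** *Fix $\varepsilon$ and $\nu$.*

*(a) If $\nu\le10^{-5}(1-\varepsilon)$, finding an $(\varepsilon,\nu)$-CCE is PPAD-complete. This holds on bipartite graphs of maximum degree three, with six actions and two constraints per player.*

*(b) If $\nu>1-\varepsilon$, an $(\varepsilon,\nu)$-CE of any graphical game can be found in polynomial time.*

*(c) With two actions and one constraint per player, finding a $(\frac1{24},\frac1{96})$-CCE is PPAD-complete.*

This answers the question of [1]. For every $\varepsilon$, it also locates the threshold in $\nu$ up to an absolute constant factor.

**Theorem 2 (two players).** *Fix any $\varepsilon<1$ and $c>0$. In two-player games with $k$ actions and at most $k$ constraints per player, finding an $(\varepsilon,\nu)$-CCE with $\nu=(1-\varepsilon)k^{-c}$ is PPAD-complete.*

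**Theorem 3 (two players, three constraints each).** *Fix any $\varepsilon<1$. In two-player games with $k$ actions and three constraints per player, finding an $(\varepsilon,\nu)$-CCE with $\nu=(1-\varepsilon)2^{-k}$ is PPAD-complete.*

In Theorems 2 and 3, the game may be taken to be constant-sum or to have identical interests. Moreover, $\varepsilon$ may be any rational in $(0,1)$ computable in time $\mathrm{poly}(k)$, such as $1-1/k$.

**Theorem 4 (number of constraints).** *Let $\varepsilon,\nu$ be given in binary. With one constraint in the whole game, an $(\varepsilon,\nu)$-CE can be found in polynomial time. With two constraints in the whole game, finding an $(\varepsilon,\nu)$-CCE is PPAD-complete, even in two-player constant-sum games.*

The small values of $\nu$ in Theorems 2 and 3 are necessary. By Proposition 9, for constant $\varepsilon$, Theorem 2 cannot hold with $\nu=1/\mathrm{polylog}(k)$ unless PPAD has quasi-polynomial algorithms. Likewise, Theorem 3 cannot hold with $\nu=1/\mathrm{poly}(k)$ unless $\mathrm{PPAD}=\mathrm{FP}$.

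Theorem 2 also shows that the quasi-polynomial lower bound of [1] is not tight at $\nu=1/\mathrm{poly}(k)$, unless PPAD has quasi-polynomial algorithms. The exponent of a quasi-polynomial scheme must depend on $\nu$, or on the Slater margin.

**Exact feasibility.** All the lower bounds transfer to the model of [2]. Replace each cost $C$ by $(C-\nu)/2$. Every player then always has a deviation with all costs at most $-\nu/2$, and every $(\varepsilon,0)$-CCE of the new game is an $(\varepsilon,\nu)$-CCE of the old one.

### The main idea

A *holder* stores a candidate solution. An *improver* earns payoff $1$ from a special action, which her constraints allow only to the extent that she lowers a certain potential. As in [1], constraints force one player to copy another: here the holder copies the improver.

New potential enters this loop only at a small rate. The improver's payoff is therefore close to $0$ at every nearly feasible distribution. A deviation, however, is not copied. If the candidate has a defect, the improver can safely remove it and earn $1$. Thus a defect causes almost the largest possible regret.

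Sections 2–4 prove hardness. Section 5 gives the algorithms and PPAD membership. We write $x^+=\max(x,0)$ and $x^-=(-x)^+$, coordinatewise.

## 2. A fixed-point problem

An instance of Pure-Circuit [5] is a possibly cyclic circuit in which every node is the output of exactly one gate. A solution assigns values in $\{0,1,\bot\}$ to the nodes, subject to these rules:

- NOR outputs $1$ if both inputs are $0$, and outputs $0$ if some input is $1$.
- NOT negates its input if that input is in $\{0,1\}$.
- PURIFY has one input and two outputs. At least one output is in $\{0,1\}$. If the input is in $\{0,1\}$, both outputs equal it.

Finding a solution is PPAD-complete, even if every node is the input of at most one gate [5, Section 2.1].

A *network* is a map $\ell(w)=b-Ww$ on $\mathbb R^N$, where $b\in[0,1]^N$ and $W$ is nonnegative with zero diagonal. We require every row and every column of $W$ to have at most two nonzero entries and sum at most $3$. In particular, $\ell$ maps $[0,1]^N$ into $[-3,1]^N$.

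The next lemma is a routine gate simulation in the style of [5].

**Lemma 5.** *Given a network, it is PPAD-hard to find $w\ge0$ with*
$$\|w-\ell(w)^+\|_\infty\le \tfrac1{24}.\tag{1}$$

*Proof.* Write $\approx$ for equality up to $1/24$. Each equation below defines one coordinate of $\ell$. Each circuit node $v$ has a variable $x_v$. We decode it as $0$ if $x_v\le1/6$, as $1$ if $x_v\ge5/6$, and as $\bot$ otherwise.

A *$\tau$-amplifier* from a variable $y$ to a variable $x$ uses a fresh variable $r$ and the equations
$$r\approx(\tau+\tfrac13-y)^+,\qquad x\approx(1-3r)^+.$$
If $y\le\tau$, then $r\ge\frac13-\frac1{24}$, so $x\le\frac16$. If $y\ge\tau+\frac13$, then $r\le\frac1{24}$, so $x\ge\frac56$.

For PURIFY with input variable $y$, produce the two outputs by a $\frac16$-amplifier and a $\frac12$-amplifier. Both reproduce a pure input. The first outputs $1$ if $y\ge\frac12$, and the second outputs $0$ if $y\le\frac12$.

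For NOR with inputs $u,v$, add a fresh variable $y\approx(1-x_u-x_v)^+$, followed by a $\frac14$-amplifier. If both inputs are $0$, then $y\ge\frac{15}{24}\ge\frac14+\frac13$. If some input is $1$, then $y\le\frac5{24}\le\frac14$. NOT is the same construction with one input.

Each node feeds at most one gate, so the row and column bounds hold. ∎

**Proof of hardness in Theorem 1(c).** Player $v\in[N]$ chooses $a_v\in\{0,1\}$. Her utility is $1-a_v$ and her cost is $(\ell_v(a)-a_v)/4$. Action $1$ is always safe, so (P) holds.

Let $w=\mathbb E_z a$ at an equilibrium $z$. Feasibility and $w\ge0$ give $w_v\ge\ell_v(w)^+-4\nu$. Playing $1$ with probability $\ell_v(w)^+$ is safe, so $w_v\le\ell_v(w)^++\varepsilon$. Hence (1) holds. ∎

## 3. Hardness for every $\varepsilon<1$

One construction proves both Theorem 1(a) and Theorem 2. Given a network, partition $[N]$ into blocks of size $d$ in one of two ways.

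| Case | Blocks | $d$ | $\alpha$ | $\beta$ |
|---|---|---|---|---|
| many players | singletons | $1$ | $1$ | $3$ |
| two players | one block | $N$ | $2N$ | $12N$ |

For a block $I$, let
$$S=\{0\}\cup\{\alpha e_v,\,-\beta e_v:v\in I\},\qquad P=\Big\{p\in\mathbb R^I:\frac{\|p^+\|_1}{\alpha}+\frac{\|p^-\|_1}{\beta}\le1\Big\}.$$
The set $P$ is convex and contains $S$.

Every $p\in P$ has a *canonical lottery* on $S$. It picks $\alpha e_v$ with probability $p_v^+/\alpha$, picks $-\beta e_v$ with probability $p_v^-/\beta$, and otherwise picks $0$. A sample $s$ from it satisfies $\mathbb Es=p$ and $\mathbb E[s^+]=p^+$.

The potential is the convex function $h(p)=\|p^+\|_1$. Set
$$\gamma=1-\varepsilon,\quad \delta=\frac1{48},\quad\theta=\frac1{96d},\quad\eta=\frac{\gamma}{100d},\quad Z=\alpha+\beta+1.$$

**Players and utilities.** Each block has a holder, who chooses $s\in S$, and an improver, who chooses $(s',t)\in S\times\{0,1\}$. The improver's utility is $t$. The holder's utility is never used in the proof, so it may be $t$ or $1-t$.

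Let $\mathbf s\in\mathbb R^N$ be the concatenation of all holders' actions. For block $I$, let $g=\ell_I(\mathbf s^+)$, the restriction of $\ell(\mathbf s^+)$ to $I$. At every action profile,
$$g\in P,\qquad h(g)\le d.\tag{2}$$
In the first case this holds because $g\in[-3,1]$. In the second it holds because $\|g^+\|_1\le N=\alpha/2$ and $\|g^-\|_1\le\|W\mathbf s^+\|_1\le6N=\beta/2$.

**Costs.** For each $v\in I$ and each choice of sign, the two players have the following costs, divided by $Z$:
$$\begin{aligned}
\text{holder:}\quad&\theta\big(h(s)-h(s')\big)\ \pm\ (s-s')_v,\\
\text{improver:}\quad&\theta\big(h(s')-h(s)+\delta t-\eta d\big)\ \pm\ \big(s'-(1-\eta)s-\eta g\big)_v.
\end{aligned}$$
In each line, the first term has absolute value at most $1$ and the second at most $\alpha+\beta$. So all costs lie in $[-1,1]$.

For any distribution $z$, put $w=\mathbb E_z[\mathbf s^+]$. For the block under discussion, put $p=\mathbb E_zs$. Then $\mathbb E_zg=\ell_I(w)$. Jensen's inequality gives $w_I\ge p^+$, so
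$$\mathbb E_zh(s)-h(p)=\|w_I-p^+\|_1.\tag{3}$$

**Lemma 6.** *The game satisfies (P). If $\|w_I-p^+\|_1\ge\delta$, the improver of block $I$ has a safe constant deviation with utility $1$.*

*Proof.* The holder can play the marginal distribution of $s'$. This makes all his expected costs zero.

Let $\hat p=(1-\eta)p+\eta\,\mathbb E_zg$. By (2) and convexity, $\hat p\in P$ and $h(\hat p)\le h(p)+\eta d$.

Suppose the improver plays the canonical lottery of $\hat p$ together with a fixed $t$. This changes neither $s$ nor $g$, so the second term of each of her costs has mean zero. Also $\mathbb Eh(s')=h(\hat p)$. By (3), each of her expected costs is at most
$$\frac{\theta}{Z}\big(\delta t-\|w_I-p^+\|_1\big).$$
Thus $t=0$ is always safe, and $t=1$ is safe under the stated condition. ∎

**Lemma 7.** *If $\nu\le\gamma/(19200\,dZ)$ and $z$ is an $(\varepsilon,\nu)$-CCE, then $w$ satisfies (1).*

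*Proof.* The hypothesis on $\nu$ says that $2Z\nu\le\theta\eta d$. Fix a block and put
$$p'=\mathbb E_zs',\qquad Q=p-p',\qquad Q'=p'-(1-\eta)p-\eta\,\ell_I(w).$$
Add the largest expected cost of the holder to the largest expected cost of the improver. The terms involving $h$ cancel, leaving
$$\theta\delta\,\mathbb E_zt+\|Q\|_\infty+\|Q'\|_\infty\le\theta\eta d+2Z\nu\le2\theta\eta d.\tag{4}$$

Since $Q+Q'=\eta(p-\ell_I(w))$, inequality (4) gives
$$\|p-\ell_I(w)\|_\infty\le2\theta d=\tfrac1{48}.$$

Inequality (4) also gives $\mathbb E_zt\le2\eta d/\delta=0.96\gamma<1-\varepsilon$. A safe deviation with utility $1$ would therefore gain more than $\varepsilon$. By Lemma 6,
$$\|w_I-p^+\|_1<\delta=\tfrac1{48}.$$

The map $x\mapsto x^+$ is $1$-Lipschitz, so the last two displays give $\|w_I-\ell_I(w)^+\|_\infty\le\frac1{24}$. ∎

**Proof of hardness in Theorem 1(a).** Use singleton blocks. Then $19200\,dZ=96000<10^5$. Each player has at most six actions and exactly two costs. An improver interacts with her own holder and at most two other holders. A holder interacts with his own improver and at most two other improvers. The vector $w$ is computable from $z$ in polynomial time, so Lemmas 5–7 finish the proof. ∎

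**Proof of hardness in Theorem 2.** Use one block. There are two players, each with at most $4N+2$ actions and $2N$ costs, and $19200\,dZ\le288000N^2$. Choose $k=\mathrm{poly}(N)$ with $k\ge4N+2$ and $k^c\ge288000N^2$. Duplicate actions until each player has $k$, and apply Lemmas 5–7. The choice of $k$ does not involve $\varepsilon$, so $\varepsilon$ may depend on $k$. ∎

## 4. Constantly many constraints

We use the following theorem of Mehta [6]. Given a circuit for $F:[0,1]^2\to[0,1]^2$ built from rational constants, $\max$, addition, and multiplication by rational constants, it is PPAD-hard to find a fixed point of $F$.

### Encoding the circuit

We may assume that the circuit is given by rational affine functions $L_3,\dots,L_D$ on $\mathbb R^D$, where $L_r$ depends only on coordinates before $r$. The *trace* $T(q)$ of $q\in[0,1]^2$ is defined by
$$(T_1,T_2)=q,\qquad T_r=L_r(T)^+\quad(r\ge3).$$
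We may further assume that $T(q)\in[0,1]^D$ and $(T_{D-1},T_D)=F(q)$ for all $q$. To get this form, use $\max(a,b)=a+(b-a)^+$. Divide each resulting positive part by a $2^{\mathrm{poly}}$ upper bound, adjusting later coefficients, and append the two outputs.

For a suitable $\xi=2^{-\mathrm{poly}}<1$, it suffices to find $q\in[0,1]^2$ with
$$\|F(q)-q\|_\infty\le\xi.\tag{5}$$
Indeed, the signs of the $L_r$ at $T(q)$ define a closed polygon containing $q$ on which $F$ is affine. Minimizing the residual over this polygon is a linear program whose bit size is polynomial in the circuit alone. For small enough $\xi=2^{-\mathrm{poly}}$, its optimum is either $0$ or greater than $\xi$. Solving it therefore gives an exact fixed point.

Let $L\ge1$ be an integer bounding the absolute values of the coefficients of all $L_r$. Put $B=4L+1$ and $\sigma=B^{-D}/2$. In this section, for $y\in\mathbb R^D_{\ge0}$, define
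$$h(y)=\sum_{r=1}^DB^{-r}y_r,\qquad p(y)=(y_1,y_2),\qquad f(y)=(y_{D-1},y_D).$$
Note that $\sum_rB^{-r}\le1/4$.

The set $R$ of *tests* consists of the affine functions
$$0,\qquad y_r-1\quad(1\le r\le D),\qquad L_r(y)-y_r\quad(3\le r\le D).$$
Every test is nonpositive on every convex combination of traces. Put
$$V(y)=\max_{\rho\in R}\rho(y)\ge0,\qquad q(y)=\min(p(y),1),$$
where the minimum is coordinatewise. Then $\|q(y)-p(y)\|_\infty\le V(y)$.

The next lemma is a robust form of Mehta's simulation of a circuit by a linear program.

**Lemma 8.** *For $y\ge0$ and $q=q(y)$,*
$$h(y)-h(T(q))+V(y)\ge\sigma\|y-T(q)\|_\infty.$$

*Proof.* Let $\Delta=y-T(q)$ and $V=V(y)$. For $r\ge3$ we have $y_r\ge L_r(y)^+-V$, so
$$\Delta_r^-\le V+L\sum_{j<r}|\Delta_j|.$$
This also holds for $r\le2$, where $\Delta_r\ge0$. Let $H=\sum_rB^{-r}|\Delta_r|$. Using $|\Delta_r|=\Delta_r+2\Delta_r^-$, we get
$$H\le h(y)-h(T(q))+\frac V2+\frac{2L}{B-1}H.$$
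The last term equals $H/2$, and $H/2\ge\sigma\|\Delta\|_\infty$. ∎

In both games below, $S=\{0,De_1,\dots,De_D\}$. Every point of $[0,1]^D$ is the mean of a lottery on $S$. We use the following observation repeatedly. If a player deviates to a fixed lottery whose mean is a convex combination of traces, then the opponent's random test has nonpositive expected value on it. This holds because tests are affine and the deviation is independent of the opponent's action.

### Proof of hardness in Theorem 3

Set
$$\delta=\sigma\xi/3,\qquad \eta=(1-\varepsilon)\delta/3,\qquad K=12/\xi,\qquad M=2K+1.$$
The holder chooses $(X,\rho)\in S\times R$. The improver chooses $(X',\rho',t)\in S\times R\times\{0,1\}$ and has utility $t$. The holder's utility is again $t$ or $1-t$.

Put $J=\rho'(X)-\rho(X')$. For each $\lambda\in\{(1,0),(0,1),(-1,-1)\}$, the costs are
$$\begin{aligned}
\text{holder:}\quad&h(X)-h(X')+MJ+K\lambda\cdot\big(p(X)-p(X')\big),\\
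\text{improver:}\quad&h(X')-h(X)-MJ+K\lambda\cdot\big(p(X')-(1-\eta)p(X)-\eta f(X)\big)+\delta t-\eta.
\end{aligned}$$
Divide them by an upper bound $Z=2^{\mathrm{poly}}$ on their absolute values, chosen independently of $\varepsilon$. The estimates below refer to the undivided costs. For every $Q\in\mathbb R^2$,
$$\tfrac12\|Q\|_\infty\le\max_\lambda\lambda\cdot Q\le2\|Q\|_\infty.\tag{6}$$

**Safe deviations.** Let $z$ be any distribution, and put $y=\mathbb E_zX$ and $y'=\mathbb E_zX'$.

The holder can play a lottery with mean $T(q(y'))$, together with a test attaining $V(y')$. Then $\mathbb EJ\le-V(y')$. By (6) and Lemma 8, each of his costs is at most
$$h(T(q(y')))-h(y')-MV(y')+2KV(y')\le0.$$

For the improver, put $q=q(y)$ and $\tilde q=\min(f(y),1)$. She can play a lottery with mean
$$x=(1-\eta)T(q)+\eta T(\tilde q),$$
together with a test attaining $V(y)$ and a fixed $t$. Then
$$\mathbb EJ\ge V(y),\qquad h(x)\le h(T(q))+\eta,\qquad\|p(x)-(1-\eta)p(y)-\eta f(y)\|_\infty\le V(y).$$
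By (6) and Lemma 8, each of her costs is at most
$$h(T(q))-h(y)-V(y)+\delta t\ \le\ \delta t-\sigma\|y-T(q)\|_\infty.\tag{7}$$
Taking $t=0$ proves (P).

**Decoding.** Let $z$ be an $(\varepsilon,\nu)$-CCE with $\nu\le\eta/(2Z)$. Put
$$Q=p(y)-p(y'),\qquad Q'=p(y')-(1-\eta)p(y)-\eta f(y).$$
Add the two players' largest expected costs. Both $h$ and $J$ cancel, whatever the correlation in $z$. By (6),
$$\delta\,\mathbb E_zt+\tfrac K2\big(\|Q\|_\infty+\|Q'\|_\infty\big)\le2\eta.$$

Since $Q+Q'=\eta(p(y)-f(y))$, we get $\|p(y)-f(y)\|_\infty\le4/K=\xi/3$.

We also get $\mathbb E_zt\le2\eta/\delta<1-\varepsilon$, so the deviation with $t=1$ cannot be safe. By (7), $\|y-T(q)\|_\infty<\delta/\sigma=\xi/3$. Hence
$$\|q-F(q)\|_\infty\le\|q-p(y)\|_\infty+\|p(y)-f(y)\|_\infty+\|f(y)-F(q)\|_\infty\le\xi,$$
which is (5).

Finally, duplicate actions until each player has $k$ of them, where $2^{-k}\le\delta/(6Z)$. A polynomial $k$ suffices, and then $(1-\varepsilon)2^{-k}\le\eta/(2Z)$. ∎

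### Proof of hardness in Theorem 4

Now set $K=4/\xi^2$, $M=2KD+1$ and $\zeta=\sigma\xi^2/32$. Player 1 chooses $(\rho,x)\in R\times\{-KD,KD\}^2$, and player 2 chooses $X\in S$. Player 1 maximizes, and player 2 minimizes,
$$U=h(X)+M\rho(X)+x\cdot p(X).$$
Player 2 is unconstrained. Player 1's two costs are the coordinates of $x-K(p(X)-f(X))$.

Let $Z=2^{\mathrm{poly}}$ bound all these quantities in absolute value. Use utilities $\frac12\pm\frac U{2Z}$, divide the costs by $Z$, and take $\varepsilon=\nu=\zeta/(2Z)$. In the original units, all equilibrium errors are then at most $\zeta$.

For a distribution $z$, put $y=\mathbb E_zX$, $q=q(y)$ and
$$x^*=K(p(y)-f(y))\in[-KD,KD]^2.$$
Player 1 can safely play a lottery with mean $x^*$ together with a test attaining $V(y)$. This proves (P). If $z$ is an equilibrium, it also gives
$$\mathbb E_zU\ge h(y)+MV(y)+x^*\cdot p(y)-\zeta\ge h(y)+V(y)+x^*\cdot q-\zeta.$$

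For any $q'\in[0,1]^2$, player 2 can play a lottery with mean $T(q')$. Feasibility gives $\mathbb E_zx\le x^*+\zeta$ coordinatewise. Therefore
$$\mathbb E_zU\le h(T(q'))+(\mathbb E_zx)\cdot q'+\zeta\le h(T(q'))+x^*\cdot q'+3\zeta.$$
Combining the two bounds gives
$$h(y)+V(y)+x^*\cdot(q-q')\le h(T(q'))+4\zeta\qquad\text{for all }q'\in[0,1]^2.\tag{8}$$

Taking $q'=q$ and applying Lemma 8 gives $\|y-T(q)\|_\infty\le4\zeta/\sigma$. With $r=q-F(q)$, it follows that $\|x^*/K-r\|_\infty\le8\zeta/\sigma$.

Taking $q'=F(q)$ in (8) gives $x^*\cdot r\le\frac14+4\zeta\le2$. Since $\|r\|_1\le2$,
$$\|r\|_2^2\le\frac2K+\frac{16\zeta}{\sigma}=\xi^2.$$
Thus $q$ satisfies (5). ∎

## 5. Upper bounds

We use two known facts about unconstrained graphical games. An exact correlated equilibrium with polynomial support can be computed in polynomial time [7, 8]. Finding an approximate Nash equilibrium, with the error given in binary, is in PPAD [9].

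### Proof of Theorem 1(b)

Let $\kappa=\varepsilon+\nu-1>0$. We first find a distribution $z^0$ with all costs at most $\kappa$, using Blackwell's approachability argument [10].

Each player runs multiplicative weights over her constraints. Let $\mu_i$ be her current weight vector. By (P) and the minimax theorem, there is a lottery $x_i$ with
$$\sum_j\mu_{ij}C_i^j(x_i,a_{-i})\le0\qquad\text{for all }a_{-i}.$$
She finds it by a linear program over her local table. The players play $x=\bigotimes_ix_i$, and constraint $j$ of player $i$ receives gain $C_i^j(x)$.

Each player's weighted gain is nonpositive in every round. By the standard regret bound, after $O(\log(m+1)/\kappa^2)$ rounds the average $z^0$ of these product distributions has all costs at most $\kappa$. Weights with polynomially many bits suffice.

Let $z^1$ be an exact correlated equilibrium of the game without constraints, and put $z=\varepsilon z^0+(1-\varepsilon)z^1$. Every cost of $z$ is at most $\kappa+1-\varepsilon=\nu$. Any deviation, safe or not, gains at most $1$ at $z^0$ and at most $0$ at $z^1$. It therefore gains at most $\varepsilon$ at $z$. ∎

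### The algorithm in Theorem 4

Suppose the only cost $C$ belongs to player 1. For $\lambda\ge0$, let $z_\lambda$ be an exact correlated equilibrium of the unconstrained game in which $u_1$ is replaced by $u_1-\lambda C$.

If $C(z_0)\le\nu$, return $z_0$. Otherwise, note that (P) gives $(u_1-\lambda C)(z_\lambda)\ge0$, so $C(z_{1/\nu})\le\nu$. Bisection finds $\lambda<\lambda'\le\lambda+\varepsilon/2$ with
$$C(z_\lambda)>\nu\ge C(z_{\lambda'})$$
in $O(\log(2/(\varepsilon\nu)))$ steps. Return the mixture $z$ of these two distributions that has $C(z)=\nu$.

No player other than player 1 can gain at $z$. Measured by $u_1-\lambda C$, player 1 gains at most $2(\lambda'-\lambda)\le\varepsilon$. So for every safe $\phi$,
$$u_1(\phi\circ_1z)\le(u_1-\lambda C)(\phi\circ_1z)\le u_1(z)-\lambda\nu+\varepsilon\le u_1(z)+\varepsilon.\qquad∎$$

### Membership and dependence on $\nu$

Membership in PPAD is due to [1], and enumeration of multipliers is due to [2]. We include a short proof that covers graphical games and makes the dependence on $\nu$ explicit.

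**Proposition 9.** *Under (P), finding an $(\varepsilon,\nu)$-CE is in PPAD. For a fixed number $n$ of players, one can be found by solving at most $\min\{(m+1)^T,(T+1)^m\}^n$ linear programs of polynomial size, where $T=O(\log(2|A|)/(\varepsilon\nu)^2)$.*

*Proof.* Put $\Lambda=4/\nu$ and $C_i^0=0$. Form an unconstrained game by giving each player $i$ an auditor. The auditor chooses $j\in\{0,\dots,m\}$ and receives $C_i^j$, and player $i$ receives $u_i-\Lambda C_i^j$.

Let $(x,\mu)$ be a $\zeta$-Nash equilibrium of this game, with $\zeta=\varepsilon\nu/5$. Put $c_i=\mu_i\cdot C_i(x)$. The auditor's condition gives $\max_jC_i^j(x)\le c_i+\zeta$, and in particular $c_i\ge-\zeta$. For every safe lottery $x_i'$, player $i$'s condition gives
$$u_i(x)-\Lambda c_i\ge u_i(x_i',x_{-i})-\zeta.$$
So a safe lottery gains at most $(1+\Lambda)\zeta\le\varepsilon$. A safe lottery exists by (P), so $\Lambda c_i\le1+\zeta$. Hence every cost is at most $\zeta+(1+\zeta)/\Lambda\le\nu$.

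At a product distribution, every deviation acts as a constant one. Thus $x$ is an $(\varepsilon,\nu)$-CE, which proves membership.

Now take an exact Nash equilibrium $(x,\mu)$, so that $c_i\ge0$. By Hoeffding's inequality and a union bound over $A$, there is an empirical distribution $\hat\mu_i$ of $T$ samples from $\mu_i$ with
$$\Lambda\,|(\hat\mu_i-\mu_i)\cdot C_i(a)|\le\varepsilon\qquad\text{for all }a\in A.$$
For these $\hat\mu_i$, the distribution $z=x$ solves the system
$$C_i^j(z)\le\nu,\qquad\max_\phi\,(u_i-\Lambda\hat\mu_i\cdot C_i)(\phi\circ_iz)\le u_i(z)+\varepsilon\qquad\text{for all }i,j.$$
This is a linear program in $z\in\Delta(A)$, after adding one variable for each player and recommended action. Every solution is an $(\varepsilon,\nu)$-CE, because $\hat\mu_i\cdot C_i$ is nonpositive after a safe deviation. It remains to enumerate all tuples of empirical distributions, whose number is at most the stated bound. ∎

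This completes the proofs of Theorems 1–4.

## 6. What remains open

Theorem 1 determines the threshold in $\nu$ only up to a constant factor, which I have not optimized. With a single constraint per player, I prove hardness for $\varepsilon=1/24$ but not for every $\varepsilon<1$. As in [1], the hard instances give different players different constraints, so they do not cover the case in which all constraints are shared.
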